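\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jap}[1]{\langle{#1}\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{Ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
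\numberwithin{equation}{section}

\begin{document}

\title{Metastable states to all orders and the optimal error in the exponential decay law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An embedded eigenvalue of finite multiplicity is subjected to a bounded perturbation of strength $\ve$. Assuming only finite smoothness, we show that the Rayleigh--Schr\"odinger expansion exists to order $N$ exactly when the first $N$ Fermi Golden Rule matrices vanish. The truncated expansion then obeys an exponential decay law with an error of order $\ve^{2N+2}$, uniformly in time. It suffices that the generalized eigenfunctions have $N+1$ derivatives, the last one Dini continuous, and the Dini condition is sharp. We also prove that, if the spectrum is not the whole line, the smallest error attainable by any state near the unperturbed one is comparable to the width of the resonance.
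\end{abstract}

\section{Introduction}

Let $H$ be a self-adjoint operator in a Hilbert space $\cH$, with an eigenvalue of multiplicity $n<\infty$ embedded in its continuous spectrum, and let $H_\ve=H+\ve W$. We identify the unperturbed eigenspace with $\bC^n$ through an isometry $\Psi_0\colon\bC^n\to\cH$. For $\ve>0$ the bound states usually turn into metastable ones. These are described by an isometry $U\colon\bC^n\to\cH$ close to $\Psi_0$, together with an $n\times n$ matrix $L$, the effective Hamiltonian. The \emph{error} and the \emph{width} of such a pair are
\begin{equation}
\delta_\ve(U,L):=\sup_{t\geq0}\|U^*e^{-itH_\ve}U-e^{-itL}\|,
\qquad w(L):=-\im\tr L .
\end{equation}
For $n=1$, $U$ is a unit vector and $L$ is the resonance position. We ask how small the error can be made, and by which states.

For $U=\Psi_0$ there is an extensive theory. Hunziker \cite{Hu} obtained an error of order $\ve^2$ for dilation analytic Hamiltonians. Analyticity was replaced by smoothness of the reduced resolvent in \cite{Or,SW,MS,CS,CGH,JN}; in particular, Jensen and Nenciu \cite{JN} obtained the order $\ve^2$ for $n=1$ with no condition on the Fermi Golden Rule (FGR) constant. Degenerate eigenvalues in the smooth setting are studied in \cite{Or,MS,JNd,KM}, and expansions of the resonance positions in the analytic setting in \cite{Ho}.

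Less is known about other states. For an \emph{isolated} eigenvalue under a singular dilation analytic perturbation, Hunziker \cite{Hu} showed that the Rayleigh--Schr\"odinger (R-S) series truncated at order $N$ gives an error of order $\ve^{2N+2}$. For embedded eigenvalues the closest result, and to our knowledge the best one, is due to Cornean, Jensen and Nenciu \cite[Theorem 2.15]{CJN}. They assume that $n=1$, that the FGR constant vanishes, and that the generalized eigenfunctions are of class $C^{2,\theta}$ in the energy, and they prove that the first order R-S state has an error of order $\ve^4$. Among the problems left open at the end of \cite[Section 2]{CJN} are the extension to every order $N$, and the conjecture that no state beats the order $\ve^2$ when the FGR constant is not zero.

We settle both problems, for every finite $n$.
\begin{itemize}
\item[(a)] The R-S state of order $N$ has an error of order $\ve^{2N+2}$, for all $N$ (Theorem~\ref{main}). Nothing is assumed about the splitting of the eigenvalue or about the individual decay rates. For $N=n=1$ the smoothness required is weaker than in \cite{CJN}, and for each $N$ it is sharp in the scale $C^{N+1,\omega}$ (Proposition~\ref{sharp}(i)).
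\item[(b)] Whatever the size of the width, there is a state whose error is at most a constant times the width. If $\sigma(H)\neq\bR$, no state does better (Theorem~\ref{best}). This proves the conjecture of \cite{CJN} for all such $H$, in particular for semi-bounded ones. If $\sigma(H)=\bR$ the conjecture can fail (Proposition~\ref{sharp}(ii)).
\end{itemize}

Section~\ref{s2} states the results and the lemmas behind them, and Section~\ref{s3} proves them. Section~\ref{s4} checks the hypotheses for two-channel Schr\"odinger operators. The Appendix contains the facts about Besov spaces that we use.

\section{The results and outline of proofs}\label{s2}

The parameter $\ve>0$ is always taken sufficiently small. We write $X\lesssim Y$ or $X=\cO(Y)$ for bounds with constants independent of $\ve$ and $t$. For an operator $X$ we put $\im X=(X-X^*)/2i$. We let $J_a=[-a,a]$, and $P(\cdot)$ is the spectral measure of $H$. The following is in force throughout.

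\begin{assumption}
The projection $P_0=P(\{0\})=\Psi_0\Psi_0^*$ has rank $n$, with $1\le n<\infty$. Moreover $W=A^*DA$, where $A\colon\cH\to\cK$ is bounded and $D$ is bounded and self-adjoint in the Hilbert space $\cK$. We put $Q_0=1-P_0$.
\end{assumption}

Smoothness is measured in the Besov spaces $\fB^m=B^m_{\infty,1}$, $m\geq1$. A Banach space valued function belongs to $\fB^m(\bR)$ if it is a sum $\sum_{j\geq0}\varphi_j$, where $\varphi_j$ has Fourier transform supported in $[-2^j,2^j]$ and $\sum_j2^{jm}\|\varphi_j\|_\infty<\infty$. The norm is the infimum of these sums, and $\fB^m(J_a)$ is the space of restrictions. It contains every function which, near $J_a$, is of class $C^{m,\omega}$ (the $m$-th derivative has modulus of continuity $\lesssim\omega$) with
\begin{equation}\label{dini}
\int_0^1\frac{\omega(x)}{x}\,dx<\infty .
\end{equation}

If $T$ is a bounded operator with values in $\cH$, we denote by $\rho[T]$ the density on $J_a$ of the measure $T^*Q_0P(d\lambda)T$, when it exists.

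\begin{definition}
Let $m\geq1$ be an integer.
\begin{itemize}
\item Condition $(\mathrm S_m)$ holds if $\rho[A^*]\in\fB^m(J_a)$ for some $a>0$.
\item Condition $(\mathrm T_m)$ holds if, for some $a>0$, there are a unitary map $\cF\colon Q_0P(J_a)\cH\to L^2(J_a;\sfh)$ which turns $H$ into multiplication by $\lambda$, and a function $\alpha\in\fB^m(J_a)$ with values in the bounded operators $\cK\to\sfh$, such that $(\cF Q_0P(J_a)A^*\xi)(\lambda)=\alpha(\lambda)\xi$.
\end{itemize}
\end{definition}

Since $\rho[A^*]=\alpha^*\alpha$, condition $(\mathrm T_m)$ implies $(\mathrm S_m)$. The hypothesis on the trace operator in \cite[Assumption 2.9]{CJN} implies $(\mathrm T_2)$. Condition $(\mathrm S_m)$ follows from smoothness of the boundary values of $AQ_0(H-z)^{-1}A^*$, and needs neither generalized eigenfunctions nor constant multiplicity.

We use the R-S expansion in Bloch's form \cite{Bl}. One looks for formal series $\Psi=\sum_{j\geq0}\ve^j\Psi_j$ and $h=\sum_{j\geq1}\ve^jh_j$ with $H_\ve\Psi=\Psi h$ and $\Psi_0^*\Psi=1$. Given $\Psi_0,\dots,\Psi_j$, put
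\begin{equation}
h_{j+1}:=\Psi_0^*W\Psi_j,\qquad
\Phi_j:=W\Psi_j-\sum_{l=0}^j\Psi_lh_{j+1-l}.
\end{equation}
Then $P_0\Phi_j=0$. We say that $\Psi_{j+1}$ \emph{exists} if there is an operator $\Psi_{j+1}\colon\bC^n\to\mathcal D(H)$, necessarily unique, with
\begin{equation}\label{RS}
H\Psi_{j+1}=-\Phi_j,\qquad P_0\Psi_{j+1}=0 .
\end{equation}
We collect $A^*$ and the coefficients in the row operator
\[
Z_j:=(A^*,\Psi_0,\dots,\Psi_j)\colon\cK\oplus(\bC^n)^{j+1}\to\cH .
\]
Thus $\Phi_j=Z_j\phi_j$, where $\phi_j$ is the column $(DA\Psi_j,-h_{j+1},\dots,-h_1)$.

\begin{proposition}\label{exist}
Assume $(\mathrm T_{N+1})$ or $(\mathrm S_{2N+1})$. Let $0\le j\leq N$ and suppose that $\Psi_0,\dots,\Psi_j$ exist. Then $\rho[Z_j]\in\fB^1(J_a)$, so that the matrix
\begin{equation}
\Gamma_j:=\pi\rho[\Phi_j](0)\geq0
\end{equation}
is well defined. If $j<N$, then $\Psi_{j+1}$ exists if and only if $\Gamma_j=0$.
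\end{proposition}

We call the $\Gamma_j$ the FGR matrices; for $n=1$, $\Gamma_0$ is the usual FGR constant. When $\Psi_0,\dots,\Psi_N$ exist we define
\begin{equation}
\Psi^N_\ve:=\sum_{j=0}^N\ve^j\Psi_j,\qquad
U^N_\ve:=\Psi^N_\ve\bigl((\Psi^N_\ve)^*\Psi^N_\ve\bigr)^{-1/2}.
\end{equation}

\begin{theorem}\label{main}
Let $N\geq0$. Assume $(\mathrm T_{N+1})$ or $(\mathrm S_{2N+1})$, and let $\Gamma_j=0$ for $0\le j<N$. Then there is a matrix $L^N_\ve=(U^N_\ve)^*H_\ve U^N_\ve+\cO(\ve^{2N+2})$ such that
\begin{gather}
\delta_\ve(U^N_\ve,L^N_\ve)\lesssim\ve^{2N+2},\label{mainest}\\
\im L^N_\ve=-\ve^{2N+2}\Gamma_N+\cO(\ve^{2N+3}).\label{imL}
\end{gather}
If $n=1$, let $F(x)$ be the boundary value from above of $\jap{U^N_\ve,(H_\ve-z)^{-1}U^N_\ve}^{-1}$. Then $\re F$ has a unique zero $x_\ve$ in $J_{a/2}$, and one may take $L^N_\ve=x_\ve+i\im F(x_\ve)$.
\end{theorem}

The next theorem assumes nothing about the FGR matrices. It also covers widths which are smaller than every power of $\ve$. Under $(\mathrm S_1)$ we define the width of the resonance by
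\[
w_\ve:=w(L^0_\ve)\geq0 .
\]
Another choice of $L^0_\ve$ changes it only by a factor $1+\cO(\ve)$; see Section~\ref{plow}.

\begin{theorem}\label{best}
\begin{itemize}
\item[\rm(i)] Assume $(\mathrm T_1)$. Then there are an isometry $U_\ve=\Psi_0+\cO(\ve)$ and a matrix $L_\ve$ with $\im L_\ve\leq0$ such that
\[
\delta_\ve(U_\ve,L_\ve)\lesssim w_\ve .
\]
\item[\rm(ii)] Assume $(\mathrm S_1)$ and $\sigma(H)\neq\bR$. Then there are $\eta,c_0,\ve_0>0$ such that
\[
\delta_\ve(U,L)\geq c_0w_\ve
\]
for all $\ve<\ve_0$, all isometries $U$ with $\|U-\Psi_0\|\leq\eta$, and all matrices $L$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{main} we have $w_\ve=\ve^{2N+2}\tr\Gamma_N+\cO(\ve^{2N+3})$. If $\Gamma_N\neq0$ and $\sigma(H)\neq\bR$, then $\delta_\ve(U,L)\gtrsim\ve^{2N+2}$ for every pair with $\|U-\Psi_0\|\leq\eta$.
\end{corollary}

The case $N=0$, $n=1$ is the conjecture of \cite{CJN}. Neither \eqref{dini} nor the condition $\sigma(H)\neq\bR$ can be removed:

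\begin{proposition}\label{sharp}
\begin{itemize}
\item[\rm(i)] Let $N\geq0$, and let $\omega$ be a concave modulus of continuity for which \eqref{dini} fails. There is a model with $n=1$, satisfying $(\mathrm T_{N+1})$ with $C^{N+1,\omega}$ in place of $\fB^{N+1}$, in which $\Psi_0,\dots,\Psi_N$ exist and
\[
\lim_{\ve\to0}\ve^{-2N-2}\inf_{E\in\bC}\delta_\ve(U^N_\ve,E)=\infty .
\]
\item[\rm(ii)] There is a model with $n=1$, $\sigma(H)=\bR$ and $\Gamma_0>0$, satisfying $(\mathrm T_m)$ for all $m$, in which $\delta_\ve(U_\ve,E_\ve)=0$ for some unit vectors $U_\ve\to\Psi_0$ and numbers $E_\ve$.
\end{itemize}
\end{proposition}

We now describe the proof of Theorem~\ref{main}. Let $\sH$ be self-adjoint and let $U\colon\bC^n\to\mathcal D(\sH)$ be an isometry. Put $Q=1-UU^*$ and
\begin{equation}\label{MRK}
M=U^*\sH U,\quad R=Q\sH U,\quad K=Q\sH Q|_{Q\cH},\quad f(z)=R^*(K-z)^{-1}R .
\end{equation}
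The operator $\sH_d:=\sH-RU^*-UR^*$ is self-adjoint and equals $UMU^*\oplus K$, so $K$ is self-adjoint. The Schur--Livsic--Feshbach formula reads $U^*(\sH-z)^{-1}U=(M-z-f(z))^{-1}$.

The obstacle to higher orders noted in \cite{CJN} is the smoothness of $f$ when $U$ depends on $\ve$. We avoid conjugating $H_\ve$ by a unitary operator, and use instead a closed formula which is the same at every order.

\begin{lemma}\label{fesh}
Let $Z$ and $D'$ be bounded and independent of $\ve$, with $W=ZD'Z^*$ and $\rho[Z]\in\fB^1(J_a)$. Take $\sH=H_\ve$ in \eqref{MRK}, and suppose that
\[
U=\Psi_0+Zv,\qquad R=Zr,\qquad \|v\|+\|r\|\lesssim\ve .
\]
Put $G(z)=Z^*Q_0(H-z)^{-1}Z$. Then for $\re z\in J_{a/2}$ and $\im z>0$,
\begin{equation}\label{closed}
f(z)=r^*\bigl[1+G(z)(\ve D'-vr^*)+Z^*\Psi_0v^*\bigr]^{-1}G(z)r .
\end{equation}
Moreover $M=\cO(\ve)$, $f$ extends continuously to $J_{a/2}$, and
\begin{equation}\label{fest}
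\|f\|_{\fB^1(J_{a/2})}\lesssim\|r\|^2,\qquad
\im f(0)=\pi r^*\rho[Z](0)r+\cO(\ve\|r\|^2).
\end{equation}
\end{lemma}

The second lemma converts smoothness of $f$ into a decay law. It is a matrix counterpart of \cite[Lemma 2.16]{CJN}, with a different proof.

\begin{lemma}\label{decay}
Given $n$ and $b>0$, there are $\gamma_0,C>0$ with the following property. Suppose that in \eqref{MRK} the function $f$ extends continuously from the upper half-plane to $J_b$, and that
\[
\|M\|\leq b/8,\qquad \|R\|^2+\|f\|_{\fB^1(J_b)}\leq\gamma\leq\gamma_0 .
\]
Then there is a matrix $L$ with $\|L-M\|\leq C\gamma$ and
\begin{gather}
\sup_{t\geq0}\|U^*e^{-it\sH}U-e^{-itL}\|\leq C\gamma,\label{d1}\\
\|L-M+f(x)\|\leq C\gamma\|L-x\|,\qquad x\in J_{b/4}.\label{d2}
\end{gather}
\end{lemma}

We prove this in the time domain, using the memory kernel $k(s)=R^*e^{-isK}R$ as in \cite{Da,SW,CS}. Formally $L$ should solve $L=M-i\int_0^\infty k(s)e^{isL}ds$; for an equation of this type in the analytic setting see \cite{MM}. Without analyticity the integral need not converge, since $e^{isL}$ grows exponentially. We therefore cut $k$ into dyadic pieces, a device familiar from Peller's work on power bounded operators \cite{Pe}. For each piece the next lemma supplies a substitute for the integral. We write
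\[
\tilde k(z)=\int_0^\infty e^{isz}k(s)\,ds,\qquad (k*e)(t)=\int_0^tk(s)e(t-s)\,ds .
\]

\begin{lemma}\label{block}
Let $k$ be a continuous $n\times n$ matrix function on $[0,\infty)$ which vanishes for $t\geq\tau/2$, and let $\beta=\sup_{x\in\bR}\|\tilde k(x)\|$. There is a continuous map $L\mapsto Y(L)$ on the $n\times n$ matrices such that, with $e(t)=e^{-itL}$ and with $C$ depending only on $n$:
\begin{itemize}
\item[\rm(i)] $\|Y(L)\|\leq C\beta$;
\item[\rm(ii)] if $\|e(t)\|\leq2$ on $[0,t_*]$, then $\int_0^{t_*}\|(k*e)(t)-Y(L)e(t)\|\,dt\leq C\tau\beta$;
\item[\rm(iii)] $\|Y(L)-\tilde k(x)\|\leq C\tau\beta\|L-x\|$ for all $x\in\bR$.
\end{itemize}
\end{lemma}

The bound in (ii) depends neither on $t_*$ nor on the eigenvalues of $L$. This is why no condition on the splitting is needed.

Some questions remain open.
\begin{itemize}
\item[(i)] Our constants depend on $n$. We do not know whether Lemma~\ref{decay} holds for $n=\infty$.
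\item[(ii)] For $N\geq1$ we do not know whether the index $2N+1$ in $(\mathrm S_{2N+1})$ can be lowered.
\item[(iii)] Unbounded perturbations, and the Liouvilleans mentioned in \cite{CJN}, are not treated here.
\end{itemize}

\section{Proofs}\label{s3}

\subsection{Proof of Proposition \ref{exist}}

By the spectral theorem, \eqref{RS} is solvable if and only if
\begin{equation}\label{solv}
\int_{J_a}\lambda^{-2}\tr\rho[\Phi_j](\lambda)\,d\lambda<\infty .
\end{equation}
When $\rho[\Phi_j]=\phi_j^*\rho[Z_j]\phi_j$ is continuous, this forces $\Gamma_j=0$. We prove the converse and the smoothness together, by induction on $j$. The case $j=0$ of each smoothness claim below holds because $Q_0\Psi_0=0$.

Under $(\mathrm T_{N+1})$ we claim that $\cF Q_0P(J_a)Z_j$ is given by a function $\alpha_j\in\fB^{N+1-j}(J_a)$. Suppose that this holds for some $j<N$, and that $\Gamma_j=0$. Then $\alpha_j(0)\phi_j=0$. By Lemma~\ref{besov}(ii), the function $-\alpha_j(\lambda)\phi_j/\lambda$ belongs to $\fB^{N-j}$. Hence \eqref{solv} holds and this function represents $\Psi_{j+1}$, which proves the claim for $j+1$. Finally, $\rho[Z_j]=\alpha_j^*\alpha_j\in\fB^1$.

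Under $(\mathrm S_{2N+1})$ we claim that $\rho:=\rho[Z_j]\in\fB^{2(N-j)+1}(J_a)$. Suppose that this holds for some $j<N$, and that $\Gamma_j=0$. As $\rho\geq0$, we have $\rho(0)\phi_j=0$, and the nonnegative function $\phi_j^*\rho\phi_j$ vanishes at $0$ together with its derivative. By Lemma~\ref{besov}(ii), both $-\rho\phi_j/\lambda$ and $\phi_j^*\rho\phi_j/\lambda^2$ belong to $\fB^{2(N-j)-1}$. Hence \eqref{solv} holds. These two functions and the adjoint of the first are the new blocks of $\rho[Z_{j+1}]$, which proves the claim for $j+1$. \qed

\subsection{Proof of Lemma \ref{fesh}}

Choose $\chi_1\in C_0^\infty((-a,a))$ equal to $1$ on $J_{3a/4}$. Then
\[
G(z)=\int\frac{\chi_1(\lambda)\rho[Z](\lambda)}{\lambda-z}\,d\lambda+Z^*(1-\chi_1(H))(H-z)^{-1}Z .
\]
The last term is analytic and bounded for $|\re z|<5a/8$. By Lemma~\ref{besov}(iii), $G$ is bounded and continuous on $\{\re z\in J_{a/2},\ \im z\geq0\}$, with boundary value in $\fB^1(J_{a/2})$. Also $\im G(\lambda)=\pi\rho[Z](\lambda)$ on $J_{a/2}$.

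Let $\im z>0$, $u=(K-z)^{-1}R$ and $y=Z^*u$. Then $f(z)=r^*y$ and $(H_\ve-z)u=R+Uf(z)$. The latter equation says that
\[
(H-z)u=Z(r-\ve D'y+vr^*y)+\Psi_0f(z).
\]
From $U^*u=0$ we get $\Psi_0^*u=-v^*y$. Therefore
\[
y=Z^*Q_0u+Z^*\Psi_0\Psi_0^*u=G(z)(r-\ve D'y+vr^*y)-Z^*\Psi_0v^*y .
\]
The bracket in \eqref{closed} is $1+\cO(\ve)$, both uniformly on the closed half-strip and in the algebra $\fB^1(J_{a/2})$. Inverting it by a Neumann series gives \eqref{closed} and \eqref{fest}.

Applying $\Psi_0^*$ to $H_\ve U=UM+R$ gives $(1+\cO(\ve))M=\ve\Psi_0^*WU-\Psi_0^*R$. Hence $M=\cO(\ve)$. \qed

\subsection{Proof of Lemma \ref{block}}

We first construct an approximate inverse of a matrix $T$ with eigenvalues $\lambda_1,\dots,\lambda_n$. Let $\iota(\lambda)=1/\lambda$ for $|\lambda|\geq1/2$, and $\iota(\lambda)=4\bar\lambda$ otherwise. This function is continuous and bounded by $2$. Define polynomials $p,q$ and a matrix $X(T)$ by
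\[
p(z)=\prod_{i=1}^n\bigl(1-\iota(\lambda_i)z\bigr)=1-zq(z),\qquad X(T)=q(T).
\]
The coefficients of $q$ are bounded, continuous and symmetric functions of the eigenvalues, so $X$ is continuous. If all $|\lambda_i|\geq1/2$, then $X(T)=T^{-1}$ by the Cayley--Hamilton theorem. We claim that
\begin{equation}\label{X}
\|X(T)\|+\sum_{l\geq0}\|(1-X(T)T)T^l\|\leq C\qquad\text{if }\|T\|\leq3 .
\end{equation}
Only the sum needs an argument. Its terms are $\|T^lp(T)\|$, and $\|p(T)\|\leq7^n$. By Cayley--Hamilton, $\ran p(T)$ lies in the spectral subspace of $T$ for the eigenvalues of modulus less than $1/2$. Let $T'$ be the restriction of $T$ to this subspace, and $n'$ its dimension. For $|z|=3/4$,
\[
\|(z-T')^{-1}\|\leq\frac{\|z-T'\|^{n'-1}}{|\det(z-T')|}\leq16^n .
\]
Cauchy's formula gives $\|(T')^l\|\leq16^n(3/4)^l$, and \eqref{X} follows.

Put $\bar e(s)=\max_{[0,s]}\|e(t)\|$. Plancherel's theorem, applied to $e$ cut off at time $s$, gives $\int_0^s\|(k*e)\xi\|^2dt\leq\beta^2\int_0^s\|e\xi\|^2dt$ for $\xi\in\bC^n$. Summing over a basis and using the Schwarz inequality, we get
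\begin{equation}\label{pl}
\int_0^s\|(k*e)(t)\|\,dt\leq\sqrt n\,\beta s\,\bar e(s).
\end{equation}
The support condition on $k$ gives
\begin{equation}\label{prop}
(k*e)(t)=(k*e)(s)\,e(t-s),\qquad \tau/2\leq s\leq t .
\end{equation}
Take $t=\tau$ and average over $s\in[\tau/2,\tau]$. By \eqref{pl},
\begin{equation}\label{ktau}
\|(k*e)(\tau)\|\leq2\sqrt n\,\beta\,\bar e(\tau)^2 .
\end{equation}

Let $\vartheta\colon[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. With $T=e(\tau)$, define
\[
Y(L)=\vartheta(\bar e(\tau))\,(k*e)(\tau)\,X(T).
\]
This is continuous in $L$, and (i) follows from \eqref{X} and \eqref{ktau}.

In (ii), the integral up to $\min(\tau,t_*)$ is at most $C\tau\beta$ by \eqref{pl} and (i). If $t_*>\tau$, then $\bar e(\tau)\leq2$. For $t=(l+1)\tau+s$ with $l\geq0$ and $0\leq s<\tau$, formula \eqref{prop} gives
\[
(k*e)(t)-Y(L)e(t)=(k*e)(\tau)\,(1-X(T)T)\,T^le(s).
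\]
We integrate in $s$ and sum over $l$, using \eqref{X} and \eqref{ktau}. This proves (ii).

If $\tau\|L-x\|>1/2$, then (iii) follows from (i). Otherwise $\bar e(\tau)\le2$ and $\|T^{-1}\|\leq2$, so $X(T)=T^{-1}$ and
\[
Y(L)=\int_0^\infty k(s)e^{isL}ds=\sum_{l\geq0}\frac1{l!}\tilde k^{(l)}(x)(L-x)^l .
\]
Bernstein's inequality $\|\tilde k^{(l)}\|_\infty\leq\tau^l\beta$ now gives (iii). \qed

\subsection{Proof of Lemma \ref{decay}}\label{pdecay}

Here all constants depend only on $n$ and $b$. Fix $\chi\in C_0^\infty((-b,b))$ with $0\leq\chi\leq1$ and $\chi=1$ on $J_{b/2}$.

\emph{Step 1: the choice of $L$.} By Stone's formula,
\[
k(t):=R^*e^{-itK}\chi(K)R=\frac1\pi\int e^{-it\lambda}\chi(\lambda)\im f(\lambda)\,d\lambda .
\]
Lemma~\ref{besov}(iii) gives a locally finite decomposition $k=\sum_jk_j$ on $[0,\infty)$. Each $k_j$ satisfies the hypothesis of Lemma~\ref{block} with $\tau_j=2^{j+2}$, and $\sum_j\tau_j\beta_j\lesssim\gamma$. Let $Y_j$ be the corresponding maps.

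For the remaining energies, define for $\|L\|\leq b/4$
\[
\Theta(L)=\sum_{l\geq0}K^{-l-1}(1-\chi(K))RL^l .
\]
This operator maps $\bC^n$ into $\mathcal D(K)$. Its norm and its Lipschitz constant in $L$ are $\lesssim\|R\|$, and
\begin{equation}\label{syl}
K\Theta(L)-\Theta(L)L=(1-\chi(K))R .
\end{equation}
By \eqref{cauchy},
\begin{equation}\label{fx}
f(x)=R^*\Theta(x)+i\sum_j\tilde k_j(x),\qquad x\in J_{b/4}.
\end{equation}

Consider the equation
\begin{equation}\label{fix}
L=M-R^*\Theta(L)-i\sum_jY_j(L).
\end{equation}
On the ball $\|L-M\|\leq b/8$ its right-hand side is continuous and equals $M+\cO(\gamma)$. For small $\gamma_0$, Brouwer's theorem provides a solution $L=M+\cO(\gamma)$, which we fix. Now \eqref{d2} follows from \eqref{fx}, \eqref{fix} and Lemma~\ref{block}(iii).

\emph{Step 2: an approximate solution.} Write $\Theta=\Theta(L)$ and $e(t)=e^{-itL}$, and put
\begin{equation}\label{psi}
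\begin{split}
u(t)&=-\Theta e(t)-i\int_0^te^{-i(t-s)K}\chi(K)Re(s)\,ds,\\
\psi(t)&=Ue(t)+u(t).
\end{split}
\end{equation}
By \eqref{syl} we have $iu'=Ku+Re$. Also $R^*u=-R^*\Theta e-ik*e$. Since $\sH\psi=U(Me+R^*u)+Re+Ku$, equation \eqref{fix} gives
\[
i\psi'-\sH\psi=U\bigl((L-M)e-R^*u\bigr)=iU\sum_j\bigl(k_j*e-Y_j(L)e\bigr).
\]
Suppose that $\|e(t)\|\leq2$ on $[0,t_*]$. Then Duhamel's formula and Lemma~\ref{block}(ii) yield
\begin{equation}\label{duh}
\|\psi(t)-e^{-it\sH}(U-\Theta)\|\lesssim\sum_j\tau_j\beta_j\lesssim\gamma,\qquad 0\leq t\leq t_* .
\end{equation}

\emph{Step 3: conclusion.} Let $g\in C_0^\infty((-b/2,b/2))$ be real and equal to $1$ on $J_{b/8}$. Then $g(\sH_d)U=U$ and $g(\sH_d)\Theta=0$. The Fourier representation of $g$ shows that $\Delta=g(\sH)-g(\sH_d)$ has norm $\lesssim\|\sH-\sH_d\|\lesssim\|R\|$. Hence
\[
U^*e^{-it\sH}\Theta=U^*e^{-it\sH}\Delta\Theta-U^*\Delta e^{-it\sH}\Theta=\cO(\|R\|^2).
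\]
As $U^*\psi=e$, we obtain from \eqref{duh} that $\|e(t)-U^*e^{-it\sH}U\|\leq C\gamma$ on $[0,t_*]$, with $C$ independent of $t_*$. In particular $\|e(t)\|\leq1+C\gamma<2$ there, if $\gamma_0$ is small. So $\|e(t)\|$ never reaches $2$. Thus \eqref{d1} holds, and \eqref{duh} holds for all $t\geq0$. \qed

\subsection{Proof of Theorem \ref{main}}

By Proposition~\ref{exist}, $\Psi_0,\dots,\Psi_N$ exist, and $Z=Z_N$ satisfies $\rho[Z]\in\fB^1(J_a)$. Clearly $W=Z(D\oplus0)Z^*$. Write $\Psi=\Psi^N_\ve$, $U=U^N_\ve$ and $h=\sum_{l=1}^{N+1}\ve^lh_l$. The recursion \eqref{RS} cancels all terms of $H_\ve\Psi-\Psi h$ up to order $\ve^N$, and leaves
\begin{equation}\label{res}
H_\ve\Psi-\Psi h=\ve^{N+1}\Phi_N-\sum_{\substack{j\leq N,\ l\leq N+1\\ j+l\geq N+2}}\ve^{j+l}\Psi_jh_l
=\ve^{N+1}Z\bigl(\phi_N+\cO(\ve)\bigr).
\end{equation}
Since $\Psi^*\Psi=1+\cO(\ve^2)$, we have $U=Z(v_0+v)$ with $Zv_0=\Psi_0$ and $v=\cO(\ve)$. Moreover
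\[
R=Q(H_\ve\Psi-\Psi h)(\Psi^*\Psi)^{-1/2},\qquad QZ=Z\bigl(1-(v_0+v)U^*Z\bigr),
\]
and $U^*Z\phi_N=U^*\Phi_N=\cO(\ve)$. Hence $R=Zr$ with $r=\ve^{N+1}(\phi_N+\cO(\ve))$.

By Lemma~\ref{fesh} we can apply Lemma~\ref{decay} with $b=a/2$ and $\gamma=C\ve^{2N+2}$. This gives a matrix $L=M+\cO(\gamma)$ satisfying \eqref{mainest}. As $L=\cO(\ve)$, \eqref{d2} with $x=0$ gives $\im L=-\im f(0)+\cO(\ve\gamma)$. Now \eqref{imL} follows from \eqref{fest}.

Let $n=1$. Then $F(x)=M-x-f(x)$ with $|f|+|f'|\lesssim\gamma$. So $\re F$ has a unique zero $x_\ve$ in $J_{a/2}$, and $E:=x_\ve+i\im F(x_\ve)$ equals $M-f(x_\ve)$. By \eqref{d2} with $x=\re L$,
\[
|L-E|\lesssim\gamma|\im L|+\gamma|\re L-x_\ve|\leq\gamma|\im L|+\gamma|L-E| .
\]
Thus $|L-E|\lesssim\gamma|\im L|$. Since $\im L\leq0$ by \eqref{d1},
\[
|e^{-itL}-e^{-itE}|\leq t|L-E|e^{-t|\im L|/2}\lesssim\gamma ,
\]
so $L$ may be replaced by $E$. \qed

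\begin{remark}
One may replace $\ve^j\Psi_j$ by $\Psi_j(\ve^j+\cO(\ve^{N+1}))$ in the definition of $\Psi^N_\ve$. Each $H\Psi_j$ factors through $Z$, so we still have $r=\cO(\ve^{N+1})$, and \eqref{mainest} remains true. For $N=n=1$ the state used in \cite{CJN} has this form, so the decay law proved there is included.
\end{remark}

\subsection{Proof of Theorem \ref{best}(i)}

The state will be a Gamow-type vector cut off in energy. Truncated Gamow vectors and related approximate resonance states appear, in other settings, in \cite{Sk,SHV}.

We use the notation of Section~\ref{pdecay} with $\sH=H_\ve$, $U=\Psi_0$, $b=a/2$ and $\gamma=C\ve^2$. Thus $L=L^0_\ve=\cO(\ve)$, $\Theta=\cO(\ve)$, and $\|e(t)\|\leq2$. Put $I=(-b,b)$, and let $P_K$ and $P_\ve$ be the spectral measures of $K$ and $H_\ve$.

\emph{Step 1: a spectral representation.} This is the usual stationary construction, cf.\ \cite{Ku}. In $Q_0\cH$ we have $K=H+\ve B^*DB$ with $B^*=Q_0A^*$. Put $G(z)=B(H-z)^{-1}B^*$ and $\Lambda=(1+\ve DG)^{-1}$. Then
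\[
B(K-z)^{-1}B^*=G\Lambda,\qquad \im(G\Lambda)=\Lambda^*(\im G)\Lambda .
\]
As in the proof of Lemma~\ref{fesh}, the boundary values of $\Lambda^{\pm1}$ are bounded in $\fB^1(J_b)$. So $BP_K(d\lambda)B^*$ has density $(\alpha\Lambda)^*\alpha\Lambda$ on $I$.

The smallest subspace $\cH_1\subseteq Q_0\cH$ which contains $\ran B^*$ and reduces $H$ is also the smallest such subspace for $K$, and $K=H$ on $Q_0\cH\ominus\cH_1$. Consider the map $g(K)B^*\xi\mapsto g\alpha\Lambda\xi$, for bounded Borel functions $g$ vanishing outside $I$. It extends to an isometry on $P_K(I)\cH_1$. Approximating $\Lambda^{\pm1}$ by step functions, we see that its range is the closed span of the functions $g\alpha\xi$, which is $\cF P(I)\cH_1$. Using $\cF$ itself on the complement of $\cH_1$, we obtain a unitary map
\[
\cF_\ve\colon\ran P_K(I)\to L^2(I;\sfh)
\]
which diagonalizes $K$. Since $R=\ve B^*DA\Psi_0$,
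\[
\cF_\ve\chi(K)R\xi=\varphi\xi,\qquad \varphi:=\ve\chi\alpha\Lambda DA\Psi_0,\qquad \|\varphi\|_{C^1}\lesssim\ve .
\]

The operator $H_\ve-\sH_d$ has finite rank. By the Kato--Rosenblum theorem \cite[Theorem X.4.4]{Ka}, the strong limit
\[
\cW=\lim_{t\to\infty}e^{itH_\ve}e^{-itK}\cF_\ve^*
\]
exists. It is an isometry from $L^2(I;\sfh)$ into the absolutely continuous subspace of $H_\ve$, and $e^{-itH_\ve}\cW=\cW e^{-it\lambda}$.

\emph{Step 2: the stable and the decaying part.} As $e(t)$ is bounded, the real eigenvalues $x$ of $L$ are semisimple. Their Riesz projections $\Pi_x$ are the time averages of $e^{itx}e(t)$, so $\|\Pi_x\|\leq2$. On $V=\ran(1-\sum_x\Pi_x)$ the semigroup decays exponentially.

For $\xi\in\ran\Pi_x$, time averaging in \eqref{d1} gives $\Psi_0^*P_\ve(\{x\})\Psi_0\xi=\xi+\cO(\ve^2\|\xi\|)$. Hence
\begin{equation}\label{pp}
\|\Psi_0\xi-P_\ve(\{x\})\Psi_0\xi\|\lesssim\ve\|\xi\| .
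\end{equation}
For $\xi\in V$ we have $(\lambda-L)^{-1}\xi=-i\int_0^\infty e^{is\lambda}e(s)\xi\,ds$. We apply $e^{itH_\ve}$ in \eqref{duh}, use \eqref{psi}, and let $t\to\infty$. The result is
\begin{equation}\label{ac}
\|\Psi_0\xi-\cW[\varphi(\lambda)(\lambda-L)^{-1}\xi]\|\lesssim\ve\|\xi\| .
\end{equation}

\emph{Step 3: replacing $\varphi$ by a constant.} We use the Kreiss matrix theorem \cite{Kr}: a matrix semigroup bounded by $2$ is contractive for some inner product which is equivalent to the given one, with constants depending only on the dimension. In such an inner product on $V$, write $L|_V=M'-i\Gamma'$ with $M'$ self-adjoint and $\Gamma'\geq0$. Both are $\cO(\ve)$. Let $M'=\sum_mm\,\pi_m$ be the spectral decomposition, and put
\[
c=\sum_m\varphi(m)\pi_m\colon V\to\sfh .
\]
Then $\|c\|\lesssim\ve$, and on $V$
\[
(\varphi(\lambda)-c)(\lambda-L)^{-1}
=\sum_m\frac{\varphi(\lambda)-\varphi(m)}{\lambda-m}\,\pi_m\bigl(1-i\Gamma'(\lambda-L)^{-1}\bigr).
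\]
In the new norm, Plancherel's theorem gives
\[
\int_\bR\|(\Gamma')^{1/2}(\lambda-L)^{-1}\xi\|^2d\lambda=2\pi\int_0^\infty\|(\Gamma')^{1/2}e(s)\xi\|^2ds=\pi\|\xi\|^2 .
\]
Hence $(\varphi-c)(\lambda-L)^{-1}\xi$ has norm $\lesssim\ve\|\xi\|$ in $L^2(I;\sfh)$, and \eqref{ac} holds with $c$ in place of $\varphi$.

\emph{Step 4: the state.} Define a linear map $\Omega\colon\bC^n\to\cH$ by
\[
\Omega\xi=\begin{cases}\cW[c(\lambda-L)^{-1}\xi],&\xi\in V,\\ P_\ve(\{x\})\Psi_0\xi,&\xi\in\ran\Pi_x .\end{cases}
\]
By \eqref{pp} and Step 3, $\Omega=\Psi_0+\cO(\ve)$. Extend $c$ by zero to the spaces $\ran\Pi_x$, and put
\[
\cN=\sum_x\Pi_x^*\Omega^*\Omega\Pi_x+2\pi\int_0^\infty e(s)^*c^*c\,e(s)\,ds .
\]
The different pieces of $\Omega$ take values in mutually orthogonal spectral subspaces of $H_\ve$. For $\xi,\xi'\in V$,
\[
\jap{\Omega\xi',e^{-itH_\ve}\Omega\xi}=\int_Ie^{-it\lambda}\jap{c(\lambda-L)^{-1}\xi',c(\lambda-L)^{-1}\xi}\,d\lambda .
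\]
Extending the integral to $\bR$ changes it by $\cO(\|c\|^2\|\xi\|\|\xi'\|)$. For $t\geq0$ the integral over $\bR$ equals $2\pi\int_0^\infty\jap{ce(s)\xi',ce(s+t)\xi}ds$. Therefore
\begin{equation}\label{Om}
\Omega^*e^{-itH_\ve}\Omega=\cN e(t)+\cO(\|c\|^2),\qquad t\geq0 .
\end{equation}
At $t=0$ this shows that $\cN=\Omega^*\Omega+\cO(\|c\|^2)=1+\cO(\ve)$. Put
\[
U_\ve=\Omega(\Omega^*\Omega)^{-1/2},\qquad L_\ve=\cN^{1/2}L\,\cN^{-1/2}.
\]
Then $U_\ve=\Psi_0+\cO(\ve)$ and $U_\ve=\Omega\cN^{-1/2}+\cO(\|c\|^2)$. So \eqref{Om} gives $\delta_\ve(U_\ve,L_\ve)\lesssim\|c\|^2$.

Differentiating $e(t)^*\cN e(t)$ at $t=0$, we find $iL^*\cN-i\cN L=-2\pi c^*c$, that is,
\[
\im L_\ve=-\pi\cN^{-1/2}c^*c\,\cN^{-1/2}\leq0 .
\]
Taking traces gives $\|c\|^2\lesssim w(L_\ve)=w(L)=w_\ve$. \qed

\subsection{Proof of Theorem \ref{best}(ii) and Corollary \ref{cor}}\label{plow}

We first compare widths. Suppose that $e^{-itL}$ and $e^{-itL'}$ are bounded by $2$ and differ by at most $\eta'$ for all $t\geq0$. Since $|\det e^{-itL}|=e^{-tw(L)}$,
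\[
|e^{-tw(L)}-e^{-tw(L')}|\leq n2^{n-1}\eta',\qquad t\geq0 .
\]
Take $t=1/w(L')$, or let $t\to\infty$ if $w(L')=0$. For small $\eta'$ we get
\begin{equation}\label{wcomp}
w(L)=(1+\cO(\eta'))\,w(L').
\end{equation}
This applies with $\eta'=\cO(\ve)$ to any two choices of $L^0_\ve$, and to $L^N_\ve$ and $L^0_\ve$. With \eqref{imL} it gives the formula for $w_\ve$ in Corollary~\ref{cor}. The rest of the corollary follows from Theorem~\ref{best}(ii).

Our proof of that statement quantifies the classical fact that exact exponential decay requires the spectrum to be the whole line, see \cite{Si}. Let $\eta$ be small, $\|U-\Psi_0\|\leq\eta$, and $\delta=\delta_\ve(U,L)$. As $w_\ve\lesssim\ve^2$, we may assume $\delta\leq\eta$. Then $\|e^{-itL}-e^{-itL^0_\ve}\|\leq4\eta$ for all $t\geq0$, so $w(L)\geq w_\ve/2$ by \eqref{wcomp}. The eigenvalues $E_1,\dots,E_n$ of $L$ satisfy $\im E_l\leq0$, and $|e^{-itE_l}-1|\leq1/2$ for $0\leq t\leq1$. Taking logarithms, we get $|E_l|\leq1$.

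For $\im E<0$ let $\nu_E$ be the Cauchy measure with density $\pi^{-1}|\im E|\,|x-E|^{-2}$, and for real $E$ let it be the Dirac measure at $E$. Its Fourier transform is $e^{-itE}$ for $t\geq0$. Let $\mu=\tr U^*P_\ve(\cdot)U$. The real measure $\mu-\sum_l\nu_{E_l}$ has Fourier transform bounded by $n\delta$ for $t\geq0$, hence for all real $t$.

Fix a nonzero $g\in C_0^\infty(\bR\setminus\sigma(H))$ with $g\geq0$. For small $\ve$ its support does not meet $\sigma(H_\ve)$, so $\int g\,d\mu=0$. Therefore
\[
w_\ve\lesssim\sum_l|\im E_l|\lesssim\sum_l\int g\,d\nu_{E_l}\lesssim\|\hat g\|_{L^1}\,n\delta .
\]
This completes the proof. \qed

\subsection{Proof of Proposition \ref{sharp}}

Both examples are Friedrichs models. We take $\cH=\bC\Psi_0\oplus L^2(\Sigma)$, $H=0\oplus x$, and
\[
W=\kappa|\Psi_0\rangle\langle\Psi_0|+|v\rangle\langle\Psi_0|+|\Psi_0\rangle\langle v|
\]
with $\kappa$ and $v$ real. With $A^*=(\Psi_0,v)\colon\bC^2\to\cH$ we have $\alpha=(0,v)$. Put
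\[
\mathcal C[\varphi](z)=\int\frac{\varphi(x)}{x-z}\,dx,\qquad F_0(z)=\ve\kappa-z-\ve^2\mathcal C[v^2](z).
\]
Then $\jap{\Psi_0,(H_\ve-z)^{-1}\Psi_0}=1/F_0(z)$, and for real $r\in L^2(\Sigma)$
\begin{equation}\label{fried}
\jap{r,(H_\ve-z)^{-1}r}=\mathcal C[r^2](z)+\ve^2\,\mathcal C[rv](z)^2/F_0(z).
\end{equation}

\emph{Proof of} (i). Let $\Sigma=(-1,1)$ and $\kappa=1$. Let $\chi\in C_0^\infty(\Sigma)$ be real and equal to $1$ on $J_{1/2}$. Put $v(x)=x^Nu(x)$, where
\[
u(x)=\chi(x)\bigl(1+|x|\tilde\omega(|x|)\bigr),\qquad
\tilde\omega(s)=\frac1{N!}\int_0^1(1-y)^N\omega(sy)\,dy .
\]
By Taylor's formula, $v^{(N+1)}(x)=\operatorname{sgn}(x)\,\omega(|x|)$ on $J_{1/2}$. Thus $v\in C^{N+1,\omega}(J_{1/2})$, and $u$ is Lipschitz. Concavity gives $\tilde\omega\gtrsim\omega$.

We have $h_1=1$, $\Phi_0=v$, and $\Phi_j=-\sum_{l=1}^j\Psi_lh_{j+1-l}$ for $j\geq1$. By induction, for $j\leq N$ the coefficient $\Psi_j$ exists and $\Phi_j=x^{N-j}u\,p_j$, where $p_j$ is a real polynomial with $p_j(0)=1$. By \eqref{res}, with a real $h=\ve+\cO(\ve^2)$,
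\[
r:=(H_\ve-h)\Psi^N_\ve=\ve^{N+1}u\,\bigl(p_N+\cO(\ve)\bigr)\in L^2(\Sigma).
\]
Here $\cO(\ve)$ stands for a real polynomial of bounded degree with coefficients of order $\ve$.

Cauchy transforms of compactly supported Lipschitz functions are bounded and continuous up to the real axis. So $|F_0(z)|\gtrsim\ve$ for $|\re z|\geq2\ve$. By \eqref{fried}, the spectral measure $\mu_r$ of $r$ for $H_\ve$ has density $r(x)^2+\cO(\ve^{2N+3})$ on $|x|>2\ve$. The spectral measure $\mu$ of $U^N_\ve$ satisfies $\|\Psi^N_\ve\|^2(x-h)^2d\mu=d\mu_r$. Hence, for $2\ve<|x|<1/2$,
\begin{equation}\label{dens}
\frac{d\mu}{dx}=\frac{\ve^{2N+2}}{(x-\ve)^2}\Bigl(1+2p_N'(0)x+2|x|\tilde\omega(|x|)+\cO(x^2+\ve)\Bigr),
\end{equation}
and $\mu(\{|x|\geq1/2\})\lesssim\ve^{2N+2}$.

Choose a smooth real function $g$, equal to $0$ on $J_2$ and to $1$ outside $J_4$, such that
\begin{equation}\label{mom}
\int_\bR g(y)(y-1)^{-2}dy=0 .
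\end{equation}
We integrate $g(x/\ve)$ against \eqref{dens}. The first term contributes $\cO(\ve^{2N+2})$ by \eqref{mom}. So does the second, since $x(x-\ve)^{-2}=x^{-1}+\cO(\ve x^{-2})$ and $x^{-1}$ is odd. So does the last. Thus, for some $c_1>0$,
\begin{equation}\label{div}
\ve^{-2N-2}\int g(x/\ve)\,d\mu\geq c_1\int_{4\ve}^{1/2}\frac{\omega(x)}x\,dx-C\longrightarrow\infty .
\end{equation}

Suppose now that $\delta_\ve(U^N_\ve,E)\lesssim\ve^{2N+2}$ along a sequence $\ve\to0$, for some $E=E(\ve)$. Then $\im E\le0$. The measure $\mu$ has mean $M=\ve+\cO(\ve^2)$ and variance at most $\|r\|^2$. So its Fourier transform is $e^{-itM}+\cO(\ve^{2N+2})$ on $[0,1]$, which forces $E=M+\cO(\ve^{2N+2})$. It follows that $|\im E|\lesssim\ve^{2N+2}$, and that $|x-E|^{-2}=(x-\ve)^{-2}(1+\cO(\ve))$ for $|x|\geq2\ve$. By \eqref{mom},
\[
\int g(x/\ve)\,d\nu_E=\cO(\ve^{2N+2}).
\]
Both $\mu$ and $\nu_E$ are probability measures, and the Fourier transform of $1-g(\cdot/\ve)$ has $L^1$ norm independent of $\ve$. Hence also $\int g(x/\ve)\,d(\mu-\nu_E)=\cO(\ve^{2N+2})$. This contradicts \eqref{div}.

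\emph{Proof of} (ii). Let $\Sigma=\bR$, $\kappa=0$ and $v(x)=e^{-x^2}$, so that $\Gamma_0=\pi$. The function $F_0$ is continuous up to the real axis and has no zeros there. So the spectral measure of $\Psi_0$ for $H_\ve$ has the positive density $p_\ve=\ve^2v^2/|F_0|^2$. Let $q_\ve$ be the density of $\nu_{E_\ve}$, with $E_\ve=-i\pi\ve^2$. Since $\mathcal C[v^2](i0)=i\pi$,
\[
\ve^2p_\ve(\ve^2y)\longrightarrow(y^2+\pi^2)^{-1}=\ve^2q_\ve(\ve^2y)
\]
for each $y$. By Scheff\'e's lemma, $\|p_\ve-q_\ve\|_{L^1}\to0$. The unit vector $U_\ve=(q_\ve/p_\ve)^{1/2}(H_\ve)\Psi_0$ has spectral density $q_\ve$, so $\delta_\ve(U_\ve,E_\ve)=0$. Finally,
\[
\|U_\ve-\Psi_0\|^2=\int(\sqrt{p_\ve}-\sqrt{q_\ve})^2dx\leq\|p_\ve-q_\ve\|_{L^1},
\]
which tends to zero. \qed

\section{Application to two-channel Schr\"odinger operators}\label{s4}

We take the model of \cite[Section 4]{CJN}, with a closed channel of any finite dimension. In $L^2(\bR^d)\oplus\bC^n$ let
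\[
H=\begin{bmatrix}-\Delta+V-E_0&0\\0&0\end{bmatrix},\qquad
W=\begin{bmatrix}W_{11}&W_{12}\\W_{12}^*&W_{22}\end{bmatrix},\qquad E_0>0 .
\]
Here $V$ and $W_{11}$ are real functions bounded by $C\jap x^{-s}$, the operator $\jap x^{s/2}W_{12}\colon\bC^n\to L^2(\bR^d)$ is bounded, and $W_{22}$ is Hermitian. We take $A=\jap x^{-s/2}\oplus1$, and let $D$ be the bounded extension of $A^{-1}WA^{-1}$.

Let $\Gamma_+(\lambda)$, $\lambda>0$, be the trace operator of $-\Delta+V$, with values in $\sfh=L^2(\mathbf S^{d-1})$. It defines a unitary spectral representation over $(0,\infty)$. Moreover, $\Gamma_+(\lambda)\jap x^{-s/2}$ is locally of class $C^{m,\theta}$ in norm whenever $s/2>1/2+m+\theta$ and $0<\theta<1$; see \cite[Appendix B]{CJN} and the references there. Since $\alpha(\lambda)=(\Gamma_+(E_0+\lambda)\jap x^{-s/2},0)$, condition $(\mathrm T_m)$ holds for $s>2m+1$.

The operator $H$ is bounded below. Hence both parts of Theorem~\ref{best} apply for $s>3$, while Theorem~\ref{main} and Corollary~\ref{cor} apply for $s>2N+3$ when $\Gamma_0=\dots=\Gamma_{N-1}=0$.

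\appendix
\section{Besov spaces and the Cauchy transform}

The following facts are standard. We include the short proofs because our functions are operator valued.

\begin{lemma}\label{besov}
\begin{itemize}
\item[\rm(i)] $\fB^m$ embeds continuously in $C^m$, and $\|\varphi\psi\|_{\fB^m}\leq2^m\|\varphi\|_{\fB^m}\|\psi\|_{\fB^m}$. Under \eqref{dini}, compactly supported $C^{m,\omega}$ functions belong to $\fB^m(\bR)$.
\item[\rm(ii)] If $\varphi\in\fB^m$ and $m\geq2$, then $(\varphi(\lambda)-\varphi(0))/\lambda$ belongs to $\fB^{m-1}$.
\item[\rm(iii)] Let $\rho\in\fB^1(\bR)$ be supported in $J_a$, and let $k(t)=\int e^{-it\lambda}\rho(\lambda)d\lambda$. On $[0,\infty)$, $k$ is a locally finite sum of continuous functions $k_j$, $j\geq0$, where $k_j$ vanishes for $t\geq2^{j+1}$. The numbers $\beta_j=\sup_\bR\|\tilde k_j\|$ satisfy $\sum_j2^j\beta_j\leq C_a\|\rho\|_{\fB^1}$. Moreover,
\begin{equation}\label{cauchy}
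\int\frac{\rho(\lambda)}{\lambda-z}\,d\lambda=i\sum_j\tilde k_j(z),\qquad\im z>0 .
\end{equation}
The series converges uniformly for $\im z\geq0$, and its boundary value belongs to $\fB^1(\bR)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The embedding follows from Bernstein's inequality $\|\varphi_j'\|_\infty\leq2^j\|\varphi_j\|_\infty$. The product $\varphi_j\psi_l$ has Fourier transform supported in $|t|\leq2^{\max(j,l)+1}$, which gives the product bound. Let $\zeta$ be a Schwartz function whose Fourier transform is supported in $[-1,1]$ and equals $1$ near $0$, and let $\zeta_j=2^j\zeta(2^j\cdot)$. For compactly supported $\varphi\in C^{m,\omega}$, Taylor's formula gives $\|\varphi-\zeta_j*\varphi\|_\infty\lesssim2^{-jm}\omega(2^{-j})$. By \eqref{dini}, $\sum_j\omega(2^{-j})<\infty$. So we can take $\varphi_0=\zeta_0*\varphi$ and $\varphi_j=(\zeta_j-\zeta_{j-1})*\varphi$.

(ii) The quotient equals $\sum_j\int_0^1\varphi_j'(y\lambda)\,dy$. The $j$-th term has Fourier transform supported in $[-2^j,2^j]$ and is bounded by $2^j\|\varphi_j\|_\infty$.

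(iii) Let $\theta_0$ be smooth on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\theta_j(t)=\theta_0(2^{-j}t)-\theta_0(2^{1-j}t)$ for $j\geq1$, and $k_j=\theta_jk$. Clearly $\beta_0\leq2\|\rho\|_{L^1}$. For $j\geq1$, $\tilde k_j$ is the convolution on $\bR$ of $\rho$ with $\tilde\theta_j$, whose $L^1$ norm does not depend on $j$. Write $\rho=\sum_l\rho_l$ as in the definition of $\fB^1$. Since $\theta_j$ is supported in $[2^{j-1},2^{j+1}]$, the terms with $l\leq j-2$ do not contribute. Hence $\beta_j\lesssim\sum_{l\geq j-1}\|\rho_l\|_\infty$, which gives the bound on $\sum_j2^j\beta_j$.

Formula \eqref{cauchy} follows from $(\lambda-z)^{-1}=i\int_0^\infty e^{it(z-\lambda)}dt$. Each $\tilde k_j$ is bounded and analytic in the upper half-plane, hence bounded there by $\beta_j$. Its boundary value has Fourier transform supported in $|t|\le2^{j+1}$. The last two assertions follow.
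\end{proof}

\end{document}
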